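# Field Theory of the Bose-Hubbard Model to All Orders in 1/d

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Bose-Hubbard model on the $d$-dimensional hypercubic lattice, in both the Mott insulator (MI) and the superfluid (SF) phase. A recent field theory expands the auxiliary-field action to quadratic order around the Gutzwiller saddle point and recovers the mean-field speed of sound. Rigorous work has justified the leading, mean-field term of the energy. We prove that the cumulant expansion around this saddle point gives the exact ground-state energy to every order in $1/d$, uniformly in the volume and without truncating the Fock space. The Goldstone mode does not obstruct the expansion. The density, compressibility, stiffness and hydrodynamic speed of sound inherit expansions to every order. We express the first correction to the speed of sound through the local normal and anomalous Green functions.

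*Introduction.*— The standard field theory of the Bose-Hubbard model (BHM) decouples the hopping by a Hubbard-Stratonovich transformation and expands in local cumulants [1]. Wallerstein and Grosfeld [2] showed that in the SF phase the expansion should be made around the Gutzwiller mean-field (GMF) saddle point. Their quadratic action describes both phases, and its speed of sound agrees numerically with the GMF value [3]. It gives no correction to that value and no estimate of its error.

The natural small parameter is the inverse coordination number. Formal expansions in it are well established [4–7], and fluctuation corrections to GMF have been computed in several approximations [8,9]. Much less has been proved. For finite local dimension, product states give the leading energy [10]. For the BHM, Farhat, Périce and Petrat proved that the energy converges to the GMF minimum [11], and with Lemm they proved that the minimizer is unique up to symmetry [12].

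Expansions to all orders are known for classical critical points in high dimension [13] and for trapped mean-field bosons, which have a gap [14]. In the SF phase the reference state breaks a continuous symmetry, and there is no gap to rely on as the volume grows.

In this paper we prove that the expansion around the GMF saddle point is nevertheless asymptotic to all orders. We then use it to go beyond the GMF speed of sound. The complete proof is in the Supplementary Material.

*Model and saddle point.*— Let $\Lambda=(\mathbb Z/L\mathbb Z)^d$ with $L\ge3$, and put $N=L^d$ and $z=2d$. The Hamiltonian is

$$
H=-\sum_{x,y}J_{xy}a_x^\dagger a_y+\sum_xh_x,\qquad h=\tfrac U2\hat n(\hat n-1)-\mu\hat n. \tag{1}
$$

Here $J_{x,x\pm e_1}=Je^{\pm i\theta}$, and $J_{xy}=J$ on the other nearest-neighbor bonds. The twist $\theta$ probes the stiffness. We write

$$
t=\sum_yJ_{xy}=zJ-2J(1-\cos\theta),
$$

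and $e(\mu,\theta)$ for the exact ground-state energy per site. Any maximal occupation $1\le n_{\max}\le\infty$ is allowed.

Let $\varepsilon(\psi)$ and $\Omega(\psi)$ be the ground energy and ground state of

$$
h(\psi)=h-\psi a^\dagger-\bar\psi a .
$$

Put $F(\psi)=\langle a\rangle_{\Omega(\psi)}$ and $b=a-F(\psi)$. The saddle point $\psi_0\ge0$ minimizes $V_0(\psi)=\psi^2/t+\varepsilon(\psi)$. By MI we mean $tF'(0)<1$, where $\psi_0=0$. By SF we mean $tF'(0)>1$, where $\psi_0>0$.

*Effective potential to all orders.*— A diagram $g$ is a connected directed multigraph without self-loops, with $|g|$ edges. It is *irreducible* if it has no bridge, that is, no edge whose removal disconnects it. Its lattice weight and its value are

$$
w_g=\frac1N\sum_{x:V(g)\to\Lambda}\ \prod_{(v,v')\in E(g)}J_{x_vx_{v'}},
$$

$$
D_g(\psi)=-\frac1{|\mathrm{Aut}\,g|}\int d\tau_2\cdots d\tau_{|g|}\prod_{v}\Big\langle \mathcal T\prod_{e\text{ out of }v}b^\dagger(\tau_e)\prod_{e\text{ into }v}b(\tau_e)\Big\rangle_c .
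$$

The brackets are imaginary-time cumulants in the ground state of $h(\psi)$, and $\tau_1=0$. Define

$$
V_\ell(\psi)=\frac{\psi^2}{t}+\varepsilon(\psi)+\sum_{g\text{ irreducible},\ 2\le|g|\le2\ell}w_gD_g(\psi). \tag{2}
$$

In the MI put $\psi_\ell=0$. In the SF let $\psi_\ell=\psi_0+O(1/d)$ be the local minimizer of $V_\ell$ near $\psi_0$.

**Theorem.** *Let $(zJ,U,\mu)$ range over a compact set on which $zJ>0$, $U>0$, $\mu/U$ is not an integer in $[0,n_{\max})$, and $zJF'(0)\neq1$. For every $\ell\ge1$ there are $C$ and $d_0$ such that*

$$
\big|e(\mu,\theta)-V_\ell(\psi_\ell)\big|\le C\,d^{-\ell-1} \tag{3}
$$

*for all $d\ge d_0$, all $L\ge3$ and all $|\theta|\le1/(dL)$.*

In an embedding of an irreducible diagram, each lattice direction that occurs is used at least twice. For $L>|g|$, the ratio $w_g/J^{|g|}$ is therefore a polynomial in $d$ of degree at most $|g|/2$. At fixed $zJ$, Eq. (3) thus gives a complete asymptotic series in $1/d$. At $\theta=0$ it holds in the thermodynamic limit.

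The first correction needs only the Green functions of Ref. [2],

$$
G(\tau)=-\langle\mathcal Tb(\tau)b^\dagger\rangle,\qquad G'(\tau)=-\langle\mathcal Tb(\tau)b\rangle .
$$

Let

$$
I=\int\frac{d\omega}{2\pi}G(i\omega)^2,\qquad I'=\int\frac{d\omega}{2\pi}G'(i\omega)^2 .
$$

There are two irreducible diagrams with two edges. They contribute

$$
-\tfrac12J^2\big[zI+(z-2+2\cos2\theta)I'\big]. \tag{4}
$$

At $\theta=0$ this gives

$$
e=V_0(\psi_0)+\frac{e_1}{z}+O(z^{-2}),\qquad e_1=v_1(\psi_0),\qquad v_1(\psi)=-\frac{t^2}2(I+I'). \tag{5}
$$

*Low-energy parameters.*— Write $e^{(\ell)}=V_\ell(\psi_\ell)$. For $L>2\ell$ this is a smooth function of $\mu$, $\theta$ and $1/d$, and it is even in $\theta$.

The exact energy is concave in $\mu$, so the density of any ground state lies between its two difference quotients, taken with a minus sign. A step $d^{-A}$ and $\ell=2A$ show that the density is $-\partial_\mu e^{(\ell)}+O(d^{-A})$. This holds for every $A$, uniformly in the volume.

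For second derivatives, fix an integer $A\ge2$, put $\delta=d^{-A}$, and take $d\le L\le d^{A-1}$. Define the compressibility, stiffness and hydrodynamic speed of sound [1,15] by

$$
\kappa=\frac{2e(\mu,0)-e(\mu+\delta,0)-e(\mu-\delta,0)}{\delta^2},\qquad
\rho_s=\frac{2[e(\mu,\delta)-e(\mu,0)]}{\delta^2},\qquad c_s^2=\frac{\rho_s}\kappa .
$$

The theorem with $\ell=4A$ gives

$$
\kappa=-\partial_\mu^2e^{(\ell)}+O(\delta^2),\qquad \rho_s=\partial_\theta^2e^{(\ell)}+O(\delta^2).
$$

In the SF, Eq. (2) therefore determines $c_s^2$ with relative error $O(d^{1-2A})$. The coefficients of the series do not depend on $A$.

We now compute the first correction. A diagram with $|g|\ge3$ depends on $\theta$ only through embeddings that use direction 1, and these have total weight $O(d^{-3})$. Equations (2) and (4) then give

$$
\rho_s=\frac{2J\psi_\ell^2}{t^2}+4J^2I'+O(d^{-3}),\qquad
\psi_\ell=\psi_0-\frac{\partial_\psi v_1}{z\,\partial^2_\psi V_0}+O(d^{-2}).
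$$

Let $\kappa_0=-d^2V_0(\psi_0)/d\mu^2>0$. Combining these formulas with Eq. (5), we obtain

$$
\boxed{\;c_s^2=\frac{2J\psi_0^2}{t^2\kappa_0}\left[1+\frac1z\left(\frac{2t^3I'}{\psi_0^2}-\frac{2\,\partial_\psi v_1}{\psi_0\,\partial_\psi^2V_0}+\frac1{\kappa_0}\frac{d^2e_1}{d\mu^2}\right)+O(z^{-2})\right]\;} \tag{6}
$$

where everything is evaluated at $\psi_0$. The prefactor is the GMF result [3], which Ref. [2] reproduces.

For hard-core bosons, $I=I'=\psi^4(\mu^2+4\psi^2)^{-5/2}$. Put $y=\mu/t$ with $0<|y|<1$. The three terms in Eq. (6) are then $(1-y^2)/2$, $1-5(1-y^2)/4$ and $(1-3y^2)/2$. Hence

$$
c_s^2=Jt(1-y^2)\Big[1+\frac{3(1-y^2)}{4z}+O(z^{-2})\Big]. \tag{7}
$$

As a check, the correction vanishes for $y\to-1$, leaving the dilute-gas value $2J(\mu+t)$.

*Control of the Goldstone mode.*— The proof has three steps.

1. At negligible cost in energy, we replace the ground state by a state whose long-wavelength fluctuations obey a weak bound.
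2. A random-walk inequality turns this weak bound into a strong local one. The state is everywhere close to a GMF state with some nonuniform field.
3. We remove the long-wavelength modes from the hopping of the fluctuations and transform the remaining Hamiltonian to a normal form.

The Goldstone mode then appears only in a classical functional of the field. That functional is minimized by a uniform field.

*Conclusions.*— The cumulant expansion around the GMF saddle point gives the ground-state thermodynamics of the BHM to all orders in $1/d$, in both phases.

The result has limits. The series is asymptotic, and we claim no numerical accuracy for $d\le3$. The mean-field critical line and the degenerate values of $\mu/U$ are excluded. The speed of sound is the hydrodynamic one, defined by the finite differences above. We do not prove that it is the slope of a pole of the exact Green function, and we do not treat the Higgs gap.

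---

# Supplementary Material

Fix $\ell$ and set

$$
\beta=\frac1{4\ell+2},\qquad P=\frac{2(\ell+2)}\beta,\qquad\lambda=z^{-P},\qquad m=6P .
$$

A small number $\eta\in(0,1)$ is fixed in Sec. VI. Constants $C$ never depend on $d$, $L$ or $\theta$. Constants $C_0$ are in addition independent of $\eta$. A quantity is *negligible* if it is $O(Nd^{-\ell-1})$. Throughout, $d$ is large.

## I. The single-site problem

Let $K=h(\psi)-\varepsilon(\psi)$, $p=|\Omega\rangle\langle\Omega|$ and $q=1-p$. The ground state is simple: for $\psi\ne0$ by Perron-Frobenius, and for $\psi=0$ by the hypothesis on $\mu/U$. Hence $K\ge\gamma q$ with $\gamma>0$, uniformly for bounded $\psi$.

Since $a$ is of lower order than $\hat n^2$, the operators $(1+K)^s$ and $(1+\hat n)^{2s}$ define equivalent norms. Call a vector *smooth* if all these norms are finite. The vector $\Omega$ and its derivatives are smooth, and $b$, $b^\dagger$, $K$ and $K^{-1}q$ preserve smoothness. Moreover, for every vector $\Xi$,

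$$
\|bq\Xi\|+\|b^\dagger q\Xi\|\le C\|K^{1/4}\Xi\|. \tag{S1}
$$

For $n_{\max}=\infty$ the next lemma is proved in Ref. [12], also by comparing longitudinal and transverse responses. We give a short argument that covers every $n_{\max}$.

**Lemma 1.** *For $r>0$ we have $0<F'(r)<F(r)/r$. Also $F'(0)>0$.*

*Proof.* Put $A_n=\sqrt{n+1}\,\Omega_{n+1}/\Omega_n$ and $B_n=n/A_{n-1}$, with $B_0=0$. Then $a\Omega=A\Omega$ and $a^\dagger\Omega=B\Omega$. The eigenvalue equation reads $h_n-\varepsilon=r(A_n+B_n)$.

Let $D_n=A_n-A_{n+1}$ and $E_n=A_{n+1}^{-1}-A_n^{-1}$, which have the same sign. The second difference of the eigenvalue equation is

$$
U/r=D_n-D_{n+1}+(n+2)E_n-nE_{n-1}.
$$

Suppose $D_n\le0$ on a maximal run $i\le n\le j$. For finite $n_{\max}$ the run ends, because $D_{n_{\max}-1}>0$. For $n_{\max}=\infty$ an infinite run would give $B_n=O(n)$ and so $A_n\gtrsim n^2$, contradicting normalizability. Summing over the run gives

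$$
0<D_i-D_{j+1}+\sum_{n=i}^jE_n+(j+1)E_j-iE_{i-1}\le0,
$$

a contradiction. So $A$ is strictly decreasing and $B$ is strictly increasing.

Summation by parts gives

$$
\chi(f,g):=\langle f\Omega,K^{-1}q\,g\Omega\rangle=\sum_n\frac{\hat f_n\hat g_n}{r\sqrt{n+1}\,\Omega_n\Omega_{n+1}},\qquad \hat f_n=\sum_{l\le n}\Omega_l^2(f_l-\langle f\rangle).
$$

Hence $\chi(A,B)<0$. Perturbation theory gives $F'=\chi(A+B,A+B)>0$, and likewise $F'(0)>0$. The identity $K\hat n\Omega=-r(a-a^\dagger)\Omega$ gives $\chi(A-B,A-B)=F/r$. Therefore $F'-F/r=4\chi(A,B)<0$. ∎

We have $V_0'=2(\psi/t-F)$, and $V_0\to\infty$ at infinity. By Lemma 1, $\psi_0$ is the unique minimizer, $V_0''(\psi_0)>0$, and $V_0'$ has the sign of $\psi-\psi_0$ for $\psi>0$.

We also need a representation of $D_g$. Fix the time order and expand the cumulants into moments, each on its own copy of the site. Inserting $\otimes p$ between two consecutive times makes the early and late operators independent. The product of cumulants then vanishes, because $g$ is connected. We may therefore insert $1-\otimes p$ in every interval.

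After integration, $D_g$ is a finite combination of ground-state expectations of products of $b$, $b^\dagger$ and reduced resolvents of $\sum K$. So $D_g$ is smooth in the parameters. It changes by $O(M^{-s})$, for every $s$, when $b$ is compressed to the spectral subspace $K\le M$.

## II. Lattice sums

Let $T=(J_{xy})/t$, and let $T_0$ be the simple random-walk matrix. Then $T\mathbf 1=\mathbf 1$. A nonzero momentum component has size at least $2\pi/L$. For $|\theta|\le1/(dL)$, the Fourier transform therefore gives

$$
1-T\ge\tfrac12(1-T_0),\qquad |\theta|\,|k|_\infty\le C\big(1-\hat T_0(k)\big). \tag{S2}
$$

Choose a real polynomial $Q(s)=s-s^mQ_1(s)$ with $Q(1)=0$ and $|Q|\le\eta$ on $[-2,2]$. To construct it, take a continuous $f$ with $|f|\le\eta/2$, $f(1)=0$ and $f(s)=s$ near $0$. Then approximate $(s-f)/s^m$ by a polynomial $Q_1$ with $Q_1(1)=1$. The matrix $T'=Q(T)$ satisfies

$$
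T'\mathbf 1=0,\qquad\|T'\|\le\eta,\qquad|T'_{xy}|\le W_{xy},\qquad W:=C\sum_{j=1}^{\deg Q}T_0^j .
$$

**Lemma 2.** *Let $g$ be a connected multigraph with $n$ edges, self-loops allowed. Sum $\prod_eW_e$ over all maps $V(g)\to\Lambda$ with the position of one vertex fixed.*

*(a) The sum is at most $C^n$.*

*(b) It is at most $C^n/z$ if $g$ has a cycle, or if the position of a second vertex is fixed.*

*(c) If $g$ has no bridge, it is at most $C_j^nd^{-j}$ for every integer $j\le\lceil n/2\rceil$.*

*Proof.* The matrix $W$ has bounded row sums and entries at most $C/z$. Summing along a spanning tree gives (a). For (b), first bound by $C/z$ one edge of the cycle, or one edge of the tree path between the two fixed vertices.

For (c), expand $W$. This subdivides $g$ into bridgeless graphs with $n'$ edges of type $T_0$, where $n\le n'\le n\deg Q$. A map is determined by the step taken on each edge. Every edge lies on a cycle, so no direction is used exactly once. The sum is thus bounded by the probability that, among $n'$ independent uniform directions, at least $j$ repeat an earlier one. This probability is at most $2^{n'}(n'/d)^j$. ∎

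Part (c) for a cycle gives $(T_0^m)_{xy}\le(T_0^m)_{xx}\le Cz^{-m/2}$. Consequently

$$
|(T-T')_{xy}|+\sum_{y'}|(T^m)_{xy'}|^2\le Cz^{-m/2}. \tag{S3}
$$

**Lemma 3.** *Let $f$ be a function on $\Lambda$ with values in a Hilbert space. For every $n\ge1$, pointwise on $\Lambda$,*

$$
T_0^{n-1}\|Tf\|^2\le\frac{2m}{n}\,T_0^{n}\|f\|^2+C_n\sup\|T^mf\|^2 .
$$

*The same holds for the complex conjugate of $T$.*

*Proof.* For $n<m$ this is Jensen's inequality. Otherwise, let $s_1,\dots,s_n$ be independent steps of the walk, with sum $s$. Put $Z=e^{i\theta s\cdot e_1}f(x+s)$. Conditioning on the first $l$ steps gives, up to a phase, $(tT/zJ)^{n-l}f$ evaluated at the position after $l$ steps.

The variable $Z$ is symmetric in the steps. Let $Z_i$ be its component of degree $i$ in the orthogonal Hoeffding decomposition [16]. Symmetry gives

$$
\mathbb E\big\|\mathbb E[Z\mid s_1,\dots,s_l]\big\|^2=\sum_i\binom li\binom ni^{-1}\mathbb E\|Z_i\|^2 .
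$$

For $l=n-1$ the coefficient is $(n-i)/n$, which is less than $m/n$ when $i>n-m$. The terms with $i\le n-m$ sum to at most $2^n$ times the expression for $l=n-m$. ∎

## III. A low-energy state with small fluctuations

For a unit vector, let $\rho_x$ be its one-site density matrix and let $\alpha_x=\langle a_x\rangle$. Let $\Psi$ minimize

$$
\langle H\rangle-\lambda\sum_x\big(\operatorname{tr}\rho_x^2+|\alpha_x|^2\big).
$$

A minimizer exists, since $H$ has compact resolvent and dominates the second term. That term plays the role that conditioning plays in Ref. [10]. From now on $\rho_x$ and $\alpha_x$ refer to $\Psi$, and $\delta O=O-\langle O\rangle_\Psi$.

Put

$$
\tilde H=H-\lambda\sum_x(2\rho_x+\bar\alpha_xa_x+\alpha_xa_x^\dagger),\qquad \tilde E=\langle\tilde H\rangle_\Psi .
$$

Minimality says exactly that, for every unit vector $\Psi'$,

$$
\langle\tilde H-\tilde E\rangle_{\Psi'}\ge\lambda\sum_x\big(\|\rho_x'-\rho_x\|_2^2+|\alpha_x'-\alpha_x|^2\big). \tag{S4}
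$$

In particular, $\Psi$ is a ground state of $\tilde H$.

**Moments.** Let $m_j=\max_x\langle\hat n_x^j\rangle$. These are trivially bounded if $n_{\max}<\infty$. Otherwise they are finite at fixed volume by the eigenvalue equation.

The ground-state inequality $\langle a_x^{\dagger j}[\tilde H,a_x^j]\rangle\ge0$ contains the term $-jU\langle\hat n_x^{j+1}\rangle$. By Hölder's inequality, all its other terms are $O(1+m_j)$. Thus $m_{j+1}\le C_j(1+m_j)$. Since $m_1^2\le m_2$, all moments are bounded uniformly. Comparison with a ground state of $H$ now gives

$$
\langle H\rangle_\Psi\le Ne+C\lambda N. \tag{S5}
$$

**Weak fluctuation bound.** Let $A=\sum_xf_xO_x$. Each $O_x$ is a combination of $a$, $a^\dagger$ and rank-one operators between smooth vectors, with uniform bounds. Then

$$
\|\delta A\,\Psi\|^2\le C\lambda^{-1/2}\|f\|_2^2. \tag{S6}
$$

It suffices to treat real $f$ and Hermitian $O_x$. Insert $\Psi'\propto(1+s\,\delta A)\Psi$ in (S4) and keep order $s^2$. The left side is

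$$
\tfrac{s^2}2\langle[A,[\tilde H,A]]\rangle\le Cs^2\|f\|_2^2 .
$$

The expectation of $A$ changes by $2s\|\delta A\Psi\|^2$. By Cauchy-Schwarz, the right side is therefore at least $\lambda s^2\|\delta A\Psi\|^4/(C\|f\|_2^2)$. This proves (S6).

**Strong local bound.** Let $\xi=tT\alpha$. In the rest of this section, $K_x$, $b_x$, $p_x$ and $q_x$ refer to the field $\xi_x$. Write $q_X=\prod_{x\in X}q_x$.

**Lemma 4.** *For $|X|\le P$ we have $\|q_X\Psi\|\le Cz^{-|X|/2}$. Also $|\alpha_x-F(\xi_x)|\le Cz^{-1/2}$ for every $x$.*

*Proof.* For distinct sites put $u(x_1,\dots,x_k)=\|\prod_iK_{x_i}^{1/4}\Psi\|$. Put $u=0$ on tuples with a repeated site. We show by induction on $k\le P$ that $u_k:=\sup u\le Cz^{-k/2}$. Both claims then follow from $K\ge\gamma q$ and (S1).

Up to a constant,

$$
H=\sum_xK_x-t\sum_{x,y} T_{xy}\,\delta b_x^\dagger\,\delta b_y .
$$

Let $X=\{x_1,\dots,x_k\}$, and let $\tilde H^X$ be the partial expectation of $\tilde H$ in $\otimes_{x\in X}\Omega(\xi_x)$. It acts only on the other sites, and $\tilde H^X\ge\tilde E$. The eigenvalue equation becomes

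$$
\Big(\tilde H^X-\tilde E+\sum_{x\in X}K_x\Big)\Psi=t\sum_{x\in X}(b_x^\dagger\phi_x+b_x\phi_x^\dagger)\Psi+t\sum_{x,y\in X}T_{xy}b_x^\dagger b_y\Psi+\lambda Y\Psi .
$$

Here $\phi_x$ equals $\sum_{y\notin X}T_{xy}\delta b_y$ plus a scalar of size $O(1/z)$. The operator $Y$ collects the penalty terms on $X$.

Multiply by $\prod_{x\in X}K_x^{1/4}$ and invert the operator on the left. Its inverse, multiplied by $K_x$ or by $K_x^{1/2}K_y^{1/2}$, has norm at most 1. By (S1) this absorbs the factors $K^{1/4}b$ and $K^{1/4}b^\dagger$. The last two terms thus contribute at most $C(u_{k-2}/z+\lambda)$, with no pair term when $k=1$.

For the first term, use $b=bq+(pb^\dagger q)^\dagger$ and the same formula for $b^\dagger$. Bounded one-site operators $c_y$ satisfy

$$
\Big\|\sum_yf_yc_y^\dagger\,\Xi\Big\|^2\le\Big\|\sum_y\bar f_yc_y\,\Xi\Big\|^2+\sum_y|f_y|^2\|c_y\|^2\|\Xi\|^2 . \tag{S7}
$$

Let $c$ range over $bq$, $b^\dagger q$, $pbq$ and $pb^\dagger q$. Define

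$$
f_{i,c}(x_1,\dots,x_k)=\delta c_{x_i}\prod_{j\ne i}K^{1/4}_{x_j}\Psi
$$

on distinct tuples, and $f_{i,c}=0$ otherwise. Let $T_i$ denote $T$ or its conjugate acting on the $i$th variable. With the induction hypothesis we obtain

$$
u^2\le C\sum_{i,c}\|T_if_{i,c}\|^2+Cz^{-k},\qquad\|f_{i,c}\|^2\le Cu^2+Cz^{-k},\qquad\|T_i^mf_{i,c}\|^2\le Cz^{-P}.
$$

For the second bound, use $\|\delta c\Psi\|\le\|c\Psi\|$ if $k=1$. If $k\ge2$, the subtracted mean contributes at most $Cu_1u_{k-1}$.

For the third bound, write $T_i^mf_{i,c}=R\,\delta A\Psi$ with $R=\prod_{j\neq i}K_{x_j}^{1/4}$. The moment bounds, (S3) and (S6) give

$$
\|R\,\delta A\Psi\|^2\le\|\delta A\Psi\|\,\|R^2\delta A\Psi\|\le C\lambda^{-1/4}z^{-m/4}\le Cz^{-P}.
$$

For a multi-index $\mathbf j$, put $\mathcal U(\mathbf j)=\sup\prod_iT_{0,i}^{j_i}u^2$. Lemma 3 yields

$$
\mathcal U(\mathbf j)\le\sum_i\frac{Cm}{j_i+1}\,\mathcal U(\mathbf j+\mathbf e_i)+C_{\mathbf j}z^{-k}.
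$$

Iterate this $n$ times from $\mathbf j=0$, and use $\mathcal U\le u_k^2$:

$$
u_k^2\le\frac{(Cmk^2)^n}{n!}\,u_k^2+C_nz^{-k}.
$$

For a large fixed $n$ the first coefficient is below $1/2$. ∎

## IV. Normal form

Let $\mathcal I=[\psi_0-z^{-1/2},\psi_0+z^{-1/2}]$ in the SF and $\mathcal I=\{0\}$ in the MI. Fix $\psi_*\in\mathcal I$. From now on $\Omega$, $K$, $b$, $p$ and $q$ refer to $\psi_*$.

Choose $M\in[z^{\beta/4},2z^{\beta/4}]$ that is not an eigenvalue of $K$ for any $\psi_*\in\mathcal I$. This is possible because only $O(M^{1/2})$ eigenvalues are relevant, and each moves by $O(M^{1/4}z^{-1/2})$. Let $\Pi=\mathbf 1(K\le M)$. Replace $b$ by $\Pi b\Pi$, and $K$ by $\Pi K\Pi+\gamma(1-\Pi)$. Define

$$
H_*=\sum_xK_x-t\sum_{x\ne y}T'_{xy}b_x^\dagger b_y .
$$

**Graph operators.** Every one-site operator is uniquely a sum of a scalar, a *creator* $qOp$, an *annihilator* $pOq$ and a *neutral* operator $qO'q$.

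A graph operator consists of a connected directed multigraph with $k$ distinguished vertices, called *legs*. Each leg carries an operator $O_i$ of one of the three non-scalar types. Its value is

$$
\sum_{x_1,\dots,x_k\ \text{distinct}}f(x_1,\dots,x_k)\prod_iO_{i,x_i},\qquad f=\sum_{\text{other vertices}}\ \prod_eT'_e .
$$

The other vertices are summed without restriction. The *order* is the number of edges, and the *mass* is $\prod_i\|O_i\|$, including scalar coefficients. Masses add over sums and integrals of terms. We also allow the vertex operators and scalars to depend on the site, and then take suprema in the mass.

A commutator of two graph operators is a sum of graph operators, obtained as follows.

1. Sum over the nonempty matchings of their legs, and identify matched vertices.
2. Decompose each product of one-site operators into the four types.
3. Where the scalar is chosen, the vertex stops being a leg. Remove its distinctness constraints by inclusion-exclusion.

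Orders add. Masses multiply, up to a factor that depends only on the numbers of legs. None of these steps depends on $Q$.

**The transformation.** We use a local Schrieffer-Wolff construction, in the spirit of Ref. [17]. Set

$$
S=\sum_{n=1}^{2\ell}(C_n-C_n^\dagger),
$$

where $C_n$ has order $n$ and only creator legs.

Given $C_1,\dots,C_{n-1}$, consider the pure creation part of order $n$ that they produce in $e^{-S}H_*e^S$. In it, replace each leg $|v\rangle\langle\Omega|$ by $e^{-\tau K}|v\rangle\langle\Omega|$, integrate over $\tau>0$, and change the sign. This defines $C_n$. The commutator $[\sum_xK_x,C_n]$ then cancels that part.

Every vector $v$ arises from $\Omega$ by boundedly many operations that preserve smoothness. Hence the mass of $S$ is at most $C_0$, even when its legs are measured by $\|(1+K)v\|$. The terms of $S$ have at most $2\ell+1$ legs.

Let $\mathcal LO$ be $[O,S]$ with all terms having more than $P$ legs deleted. For every $R$, the map $\mathcal L$ is bounded in the norm $\sum_nR^n(\text{mass at order }n)$. So $e^{s\mathcal L}H_*$ converges in all these norms. For $0\le s\le1$ it has the following properties.

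- **(G1)** The terms of positive order have total norm at most $C_RM$. Those without a neutral leg have total norm at most $C_R$. These constants do not depend on $\eta$. Indeed, the only factors that grow with $M$ are the neutral legs of $H_*$. Each of these either stays neutral or becomes uniformly bounded when first multiplied by a leg of $S$.
- **(G2)** Every vertex of degree one is a leg. Indeed, a scalar arises only where two edge ends meet, because $[K_x,\cdot\,]$ preserves creators and annihilators. So a graph of positive order with at most one leg has a cycle, and a tree with two legs is a path joining them.
- **(G3)** At $s=1$, the pure creation and pure annihilation terms of order at most $2\ell$ cancel. No term is deleted at these orders.

Properties (G1) and (G2) also hold for the site-dependent Hamiltonian $H'$ of Sec. VI, for the same reasons.

**Terms of high order.** Consider a translation-invariant term of order $n>2\ell$. If it has a bridge with no leg on one side, it vanishes because $T'\mathbf 1=0$.

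A surviving constant term is therefore bridgeless. By Lemma 2(c) its lattice sum is at most $C^nNd^{-\ell-1}$. For a surviving term with legs, two copies glued along the legs form a bridgeless graph. Lemma 2(c) then gives

$$
\|f\|_2^2\le C^nNd^{-\ell-1}. \tag{S8}
$$

**The constant term.** Let $N\mathcal W(\psi_*)$ be the constant term of $e^{\mathcal L}H_*$. By (G3), its part of order $n\le2\ell$ is the $n$th Rayleigh-Schrödinger coefficient of the ground energy of $H_*$.

Expand $\ln\langle\mathcal T\exp\int t\sum_{x\ne y}T'_{xy}b_x^\dagger b_y\,d\tau\rangle$ in cumulants [5]. This expresses the coefficient as a sum over all connected diagrams, with the off-diagonal part of $tT'$ in place of $J_{xy}$.

By (S3), that off-diagonal part has row sums $O(z^{-m/2})$, so diagrams with a bridge are negligible. In a bridgeless diagram, (S3) and Lemma 2(a) allow us to replace it by $tT$, one edge at a time. Finally, Sec. I allows us to remove $\Pi$. Hence

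$$
V_0(\psi_*)+\mathcal W(\psi_*)=V_\ell(\psi_*)+O(d^{-\ell-1}). \tag{S9}
$$

## V. Estimates in the transformed frame

Call a unit vector $\Xi$ *dilute* if $\|q_X\Xi\|\le Cz^{-\beta|X|}$ for all $|X|\le P$.

Let $C_Y$ be pure creation operators on sets $Y$ of a fixed size. Then $C_Y=q_{Y\setminus Y'}C_Y$, and $q_{Y\setminus Y'}$ commutes with $C_{Y'}$. Therefore

$$
\Big\|\sum_YC_Y\Xi\Big\|^2\le\sum_{Y,Y'}\|C_Y\|\|C_{Y'}\|\,\|q_{Y\setminus Y'}\Xi\|^2. \tag{S10}
$$

**Lemma 5.** *If $\Xi$ is dilute, so is $\Xi_s=e^{-sS}\Xi$ for $|s|\le1$. For $O=H_*$ or $O=H'$, the difference $\langle O\rangle_\Xi-\langle e^{\mathcal L}O\rangle_{\Xi_1}$ is negligible.*

*Proof.* Group the terms of $S$ by support, $S=\sum_Y(C_Y-C_Y^\dagger)$. Lemma 2 and (G2) give, for $x\ne y$,

$$
\sum_{Y\ni x}\|C_Y\|\le C,\qquad \sum_{Y\ni x,y}\|C_Y\|\le C/z,\qquad \|C_Y\|\le C/z .
$$

Now

$$
\frac{d}{ds}\|q_X\Xi_s\|^2=-2\operatorname{Re}\sum_{Y\cap X\ne\emptyset}\langle q_X\Xi_s,C_Yq_{X\setminus Y}\Xi_s\rangle .
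$$

Group this sum by $Y\cap X$ and $|Y|$. Use (S10) when $|Y\cap X|=1$, and the triangle inequality otherwise. Let $u_k(s)=\max_{|X|=k}\|q_X\Xi_s\|$, with $u_k=1$ for $k\le0$. We obtain

$$
|u_k'|\le Cu_k+Cz^{-1/2}u_{k-2\ell-1}.
$$

Since $(2\ell+1)\beta=1/2$, Gronwall's inequality and induction on $k$ prove the first claim.

The derivative of $\langle e^{s\mathcal L}O\rangle_{\Xi_s}$ is minus the expectation of the deleted terms. Each of these has at least $P/2$ factors $q$ on one side. Their total is at most $CMNz^{-\beta P/2}$, which is negligible. ∎

**Lemma 6.** *Let $\Xi$ be dilute and put $\mathcal N=\sum_x\langle q_x\rangle_\Xi$. Let $O$ be a graph operator of unit mass and order $n\ge1$, with between $1$ and $P$ legs, satisfying (G2). Then*

$$
|\langle O\rangle_\Xi|\le C_0\eta^n\mathcal N+C^n\mathcal N^{1/2}\big(z^{-\beta}\mathcal N+Nz^{-\beta P}\big)^{1/2}+C\mathcal N^{1/2}\|f\|_2 .
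$$

*The first term occurs only for a path with two non-neutral legs. The last occurs only for pure creation or pure annihilation.*

*Proof.* We begin with a bound on pairs. Let $0\le\varpi_{xy}\le1/z$ have zero diagonal and row sums at most 1, and put $\nu_x=\sum_y\varpi_{xy}q_y$. Expanding the power and using diluteness gives $\langle\nu_x^P\rangle\le Cz^{-2\beta P}$. Since $q_x\nu_x\le z^{-\beta}q_x+z^{\beta P}\nu_x^P$, it follows that

$$
\sum_{x,y}\varpi_{xy}\langle q_xq_y\rangle\le z^{-\beta}\mathcal N+CNz^{-\beta P}. \tag{S11}
$$

By Lemma 2, every two-leg marginal of $|f|$ is $C^n$ times such a $\varpi$. We now go through the cases. Pure annihilation is the adjoint of pure creation.

*One leg.* A neutral leg gives at most $C^n\mathcal N/z$, because the graph has a cycle. A creator gives at most $\mathcal N^{1/2}\|f\|_2$.

*Two non-neutral legs.* A creator and an annihilator give at most $\|f\|_{\rm op}\mathcal N$. By (S7), two creators give at most

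$$
\mathcal N^{1/2}\big(\|f\|_{\rm op}^2\mathcal N+\|f\|_2^2\big)^{1/2}.
$$

For a path, $f$ is the off-diagonal part of a product of $n$ factors $T'$ or $T'^{\mathsf T}$ and of diagonal matrices. So $\|f\|_{\rm op}\le C_0\eta^n$. Any other graph has a cycle, and then $\|f\|_{\rm op}\le C^n/z$.

*Other mixed terms.* These have a factor $q$ on each side, and two at distinct sites on at least one side. Apply Cauchy-Schwarz with weight $|f|$, and then (S11).

*Three or more creators.* Separate the first leg, at site $x$, and call the rest $B_x$. The expectation is at most $\mathcal N^{1/2}(\sum_x\|B_x\Xi\|^2)^{1/2}$. Apply (S10) to $B_x$ and sum over $x$.

- The terms with $Y=Y'$ give at most $C\|f\|_2^2$.
- Distinct intersecting sets give at most $C^n\mathcal N/z$, by Lemma 2(b).
- For disjoint sets $|Y\setminus Y'|\ge2$, so (S11) applies. ∎

## VI. Proof of the theorem

### Upper bound

Take $\psi_*=\psi_\ell$ and the trial state $e^S\Omega^{\otimes\Lambda}$. It is translation invariant and lies in the range of $\otimes_x\Pi$. In this subsection $\alpha$ and $\delta a$ refer to the trial state. Using $2\psi_*\operatorname{Re}\alpha-t|\alpha|^2\le\psi_*^2/t$ and $T'\mathbf 1=0$, we get

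$$
\langle H\rangle\le NV_0(\psi_*)+\langle H_*\rangle-t\sum_{x,y}(T-T')_{xy}\langle\delta a_x^\dagger\delta a_y\rangle+\text{negligible}.
$$

Diagonal terms are negligible by (S3). In the off-diagonal terms we may replace $a$ by the compressed $b$.

Let $\mathsf s_{xy}=\sum_{Y\ni x,y}\|C_Y-C_Y^\dagger\|$. This is a symmetric matrix with bounded row sums. The Lieb-Robinson iteration [18] gives

$$
\|[q_y,e^{-S}b_xe^S]\|\le2\|b\|\,(e^{2\mathsf s})_{xy}.
$$

In the product state $\Omega^{\otimes\Lambda}$, the variance of any operator $A$ is at most $\sum_y\|[q_y,A]\|^2$. Together with (S3), this shows that $(T^mb)_x$ has variance at most $CMz^{-m/2}$ in the trial state. Since $T-T'=Q_1(T)T^m$, the sum above is negligible.

By Lemma 5, $\langle H_*\rangle=N\mathcal W(\psi_*)$ up to a negligible error. Equation (S9) now gives

$$
e\le V_\ell(\psi_\ell)+Cd^{-\ell-1}.
$$

### Lower bound in the SF phase

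We return to the state $\Psi$ of Sec. III. The value of $\psi_*\in\mathcal I$ is chosen in the last step.

**Step 1: local fields.** Put $\sigma=tF(\psi_*)/\psi_*=1+O(z^{-1/2})$. Define $\psi_x=r_x\zeta_x$, with $r_x\ge0$ and $|\zeta_x|=1$, by

$$
F(\psi_x)=\sigma\alpha_x .
$$

By Lemmas 1 and 4, $\psi_x$ exists and $|\psi_x-\xi_x|\le Cz^{-1/2}$. Then $q(\psi_x)\le2q(\xi_x)+C/z$. So the bound on $\|q_X\Psi\|$ in Lemma 4 also holds for the fields $\psi_x$.

Let $R(r)$ be the planar rotation that takes $\Omega$ to $\Omega(r)$. It is smooth in $r$, because the two vectors have positive overlap. Conjugate site $x$ by $\zeta_x^{\hat n}R(r_x)$. In this frame $\Psi$ is dilute.

Compress the rotated operators by $\Pi$ as in Sec. IV. By the moment bounds, this changes expectations negligibly. We obtain

$$
H'=\sum_xK^{(r_x)}_x-t\sum_{x\ne y}T'_{xy}\,\bar\zeta_x\zeta_y\,b_x^{(r_x)\dagger}b_y^{(r_y)} .
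$$

Here $K^{(r)}$ is neutral and at least $\gamma q$, and $b^{(r)}$ has no scalar part. Both equal the operators of $H_*$ at $r=\psi_*$.

**Step 2: the classical energy.** Split the hopping into its mean and its fluctuation. In the fluctuation part, (S3) and (S6) allow us to replace $T$ by $T'$. Since $\langle a_x\rangle-F(\psi_x)=(1-\sigma)\alpha_x$, we get

$$
\langle H\rangle_\Psi=\sum_x\Phi(r_x)+t\,\alpha^\dagger(1-T)\alpha+t(1-\sigma)^2\alpha^\dagger T'\alpha+\langle H'\rangle+\text{negligible}, \tag{S12}
$$

where

$$
\Phi(r)=\varepsilon(r)+\frac{2rF(r)}\sigma-\frac{tF(r)^2}{\sigma^2}.
$$

Define the deviation from a uniform field by

$$
\mathcal E=\sum_x(r_x-\psi_*)^2+\alpha^\dagger(1-T)\alpha .
$$

Since $Q(1)=0$, the third term in (S12) is $O(\mathcal E/z)$.

Put $\Delta_{xy}=|r_x-\psi_*|+|r_y-\psi_*|+|\zeta_x-\zeta_y|$. We have $F(\psi_*)\ge C^{-1}$ and $1-T_0^j\le j(1-T_0)$. With (S2), these give

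$$
\sum_{x,y}W_{xy}\Delta_{xy}^2\le C\mathcal E. \tag{S13}
$$

**Step 3: nonconstant terms.** By Lemma 5, we may replace $\langle H'\rangle$ by the expectation of $e^{\mathcal L}H'$ in a dilute state. Write $H'=H_*+(H'-H_*)$.

The difference consists of a one-site term of size $O(|r_x-\psi_*|)$ and three product terms of size $O(\Delta_{xy})$. In one of these the edge carries the factor $\bar\zeta_x\zeta_y-1$. This at most doubles the entries and the operator norm of $T'$, so Lemma 6 still applies.

For every kernel generated from the difference, Cauchy-Schwarz, Lemma 2(b) and (S13) give

$$
\|f\|_2^2\le C^n\mathcal E/z .
$$

For the pure creation terms generated from $H_*$, use (G3) and (S8).

Now sum Lemma 6 over all terms, using (G1). The order-zero term is at least $\gamma\mathcal N$. With $\mathcal C$ denoting the constant term of $e^{\mathcal L}H'$, we find

$$
\langle H'\rangle\ge\mathcal C+\big(\gamma-C_0\eta-CMz^{-\beta/2}\big)\mathcal N-C\mathcal N^{1/2}\Big(\frac{\mathcal E}z+Nd^{-\ell-1}\Big)^{1/2}-\text{negligible}.
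$$

Fix $\eta$ so that $C_0\eta\le\gamma/2$. Since $Mz^{-\beta/2}\to0$, completing the square gives

$$
\langle H'\rangle\ge\mathcal C-C\mathcal E/z-\text{negligible}. \tag{S14}
$$

**Step 4: the constant term.** By linearity,

$$
\mathcal C=\sum_x\Gamma(r_x)+\sum_{x\ne y}\bar\zeta_x\zeta_y\,\Gamma_{xy}(r_x,r_y),
$$

with translation-invariant kernels. Every contributing graph has a cycle, by (G2). Lemma 2(b) and (G1) therefore give $|\Gamma|\le C/z$ and $|\Gamma_{xy}|\le CW_{xy}/z$. The same bounds hold for two derivatives in $r$.

Expanding around $r=\psi_*$ and using (S13), we get

$$
\mathcal C=N\mathcal W(\psi_*)+\mathcal W_1(\psi_*)\sum_x(r_x-\psi_*)+\operatorname{Re}\sum_{x\ne y}(\bar\zeta_x\zeta_y-1)\Gamma_{xy}(\psi_*,\psi_*)+O(\mathcal E/z).
$$

The coefficient $\mathcal W_1$ is real, of size $O(1/z)$, and independent of $\Psi$. It is continuous on $\mathcal I$, by the choice of $M$.

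In Fourier space the phase term is

$$
\sum_k|\hat\zeta_k|^2\sum_y\big[\operatorname{Re}\Gamma_{0y}\,(\cos k\cdot y-1)-\operatorname{Im}\Gamma_{0y}\,\sin k\cdot y\big].
$$

If the phases in $T$ are set to zero, all the matrices involved are real. Differentiating in these phases gives $|\operatorname{Im}\Gamma_{0y}|\le C|\theta|W_{0y}/z$. Also $|\sin k\cdot y|\le C|k|_\infty$ on the support of $W$.

By (S2), the inner sum is thus at most $C(1-\hat T_0(k))/z$ in absolute value. By (S13), the phase term is $O(\mathcal E/z)$.

**Step 5: choice of $\psi_*$.** Since $V_0''(\psi_0)>0$ and $\mathcal W_1=O(1/z)$, the function $V_0'+\mathcal W_1$ changes sign on $\mathcal I$. Choose $\psi_*$ to be one of its zeros. The definition of $\sigma$ gives

$$
\Phi(\psi_*)=V_0(\psi_*),\qquad\Phi'(\psi_*)=V_0'(\psi_*).
$$

For $\sigma=1$ one has $\Phi'=tF'V_0'$. By Sec. I, that function $\Phi$ has a unique, nondegenerate minimum at $\psi_0$. The function $\Phi(r)+\mathcal W_1\,(r-\psi_*)$ differs from it by $O(z^{-1/2})$ in $C^2$ on bounded intervals, and is stationary at $\psi_*$. Hence, on the bounded range of the $r_x$,

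$$
\Phi(r)+\mathcal W_1\,(r-\psi_*)\ge V_0(\psi_*)+C^{-1}(r-\psi_*)^2 .
$$

Combining this with (S5), (S9), (S12) and (S14), we arrive at

$$
Ne\ge NV_\ell(\psi_*)+(C^{-1}-C/z)\,\mathcal E-CNd^{-\ell-1}\ge NV_\ell(\psi_\ell)-CNd^{-\ell-1}.
$$

### Lower bound in the MI phase

Take $\psi_*=0$ and $\sigma=1$. Fix the phase of $\Omega(\psi)$ by requiring positive overlap with $\Omega$. Rotate $\Omega$ directly into $\Omega(\psi_x)$, without the factor $\zeta_x^{\hat n}$. This rotation is smooth in $\psi_x\in\mathbb C$.

Steps 1–3 then hold with $\Delta_{xy}=r_x+r_y$. In Step 4, $\mathcal C$ is a smooth function of the $\psi_x$, with the same bounds. It is invariant under a global phase rotation, because $S$ now conserves the particle number. Its linear term therefore vanishes, and

$$
\mathcal C=N\mathcal W(0)+O(\mathcal E/z).
$$

Finally, $\Phi'=tF'V_0'$ gives $\Phi(r)\ge V_0(0)+C^{-1}r^2$. The same lower bound follows, which proves Eq. (3) in both phases. ∎
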